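\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Enveloping joint asymptotic expansions for Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modulus and phase of the Bessel functions as functions of both the argument $z$ and the order $\nu$. Writing the Bessel phase as the Airy phase of a function $\Phi(z,\nu)$, we show that $\Phi$ is an elementary function plus the Stieltjes transform of a non-negative density, on the whole quadrant $z>0$, $\nu\geq0$. Every remainder in the uniform expansion of $\Phi$ therefore has the sign of the first omitted term and is smaller than it. The expansion may be differentiated in both variables, which gives a refinement of Sher's polyhomogeneity theorems. We obtain the same optimal remainder bound for Debye's expansions of the modulus and phase when $z>\nu$, and for Olver's uniform expansion of the zeros.
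\end{abstract}
\maketitle

\section{Introduction}

The Bessel functions are determined by their modulus and phase,
\[J_\nu(z)+iY_\nu(z)=M_\nu(z)e^{i\theta_\nu(z)},\qquad \theta_\nu(0+)=-\pi/2.\]
The classical expansions of Hankel, Debye and Olver describe them in several overlapping regimes \cite{watson,olver54,olver97,dlmf}. Sher \cite{sher} assembled these regimes into one statement: on a blown-up compactification of the $(z,\nu)$-quadrant the phase is polyhomogeneous conormal, and so is the modulus once its exponential growth is removed. Sussman \cite{sussman} has since proved a theorem of this type for general semiclassical equations near a transition point. These results concern a neighborhood of infinity, and the constants in their remainder estimates are unspecified.

Say that a series \emph{envelops} a quantity if every remainder has the sign of the first omitted term and is strictly smaller in absolute value. Bounds of this strength are known in special cases. Nemes \cite{nemes21} proved that McMahon's expansion of the zeros is enveloping when $|\nu|<1/2$, with an analogous result for the phase. Filonov, Levitin, Polterovich and Sher \cite{flps} proved that the first two truncations of Debye's expansion enclose the phase when $z>\nu\geq0$. Qu and Wong \cite{qw} enclosed the zeros between two truncations of the transition region expansion. Dunster \cite{dunsterb} bounded the remainder after three terms of Olver's uniform expansion of the zeros, for $\nu\geq1$. Recently Reif \cite{reif} has announced enclosures based on the large-argument expansions of the modulus and phase.

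Our goal is an exact formula for the remainder in the joint expansion of the phase. It goes beyond the earlier results in three ways:
\begin{itemize}
\item It holds for all $z>0$ and $\nu\geq0$, including the turning point $z=\nu$ and the region where $\theta_\nu(z)+\pi/2$ is exponentially small. Neither variable has to be large.
\item It gives the sign of the remainder and the optimal constant, at every order.
\item It leads to the same bound for every zero of $J_\nu$ and $Y_\nu$.
\end{itemize}

To state the results, define the Airy modulus and phase by
\[\Ai(u)-i\Bi(u)=\cM(u)e^{i\Theta(u)},\qquad \Theta(+\infty)=-\pi/2.\]
The Wronskians give $\Theta'=-1/(\pi\cM^2)$ and $\partial_z\theta=2/(\pi zM^2)$. Both $\Theta$ and $\theta_\nu$ have range $(-\pi/2,\infty)$, so there is a unique real function $\Phi(z,\nu)$ with
\begin{equation}\label{eq:def}
\theta_\nu(z)=\Theta(\Phi),\qquad M_\nu(z)=m\,\cM(\Phi),\qquad\text{where } m^{-2}=-\tfrac12 z\partial_z\Phi .
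\end{equation}
Thus $J_\nu(z)=m\Ai(\Phi)$ and $Y_\nu(z)=-m\Bi(\Phi)$ exactly. This normal form goes back to Cherry \cite{cherry}; we use Dunster's version \cite{dunstera}. Put
\[F=\nu\cosh^{-1}\frac\nu z-\sqrt{\nu^2-z^2}\quad(z\leq\nu),\qquad
\Xi=\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z\quad(z\geq\nu),\]
and let $\Phi_0$ equal $(3F/2)^{2/3}$ and $-(3\Xi/2)^{2/3}$ in these two regions. It is known that
\begin{equation}\label{eq:formal}
\lambda^{-2/3}\Phi(\lambda z,\lambda\nu)\sim\Phi_0+\Phi_1\lambda^{-2}-\Phi_2\lambda^{-4}+\Phi_3\lambda^{-6}-\cdots\qquad(\lambda\to+\infty),
\end{equation}
where the $\Phi_k(z,\nu)$ are elementary, homogeneous of degree $\frac23-2k$, and analytic across $z=\nu$ \cite[\S\S2--3]{dunstera}. We describe them in section \ref{sec:coeff}. Write
\[S_N=\Phi_0+\sum_{k=1}^{N-1}(-1)^{k-1}\Phi_k.\]

\begin{theorem}\label{thm:main}
For each $z>0$ and $\nu\geq0$ there is a continuous function $\kappa(t)\geq0$, not identically zero, such that for every $N\geq1$
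\[\Phi-S_N=(-1)^{N-1}\int_0^\infty\frac{t^{2N-2}\kappa(t)}{1+t^2}\,dt,\qquad \Phi_N=\int_0^\infty t^{2N-2}\kappa(t)\,dt.\]
In particular
\begin{equation}\label{eq:env}
0<(-1)^{N-1}(\Phi-S_N)<\Phi_N.
\end{equation}
If $\nu>0$ and $N\geq2$, then $\Phi_N\leq\Gamma(2N-\frac23)(2\pi\nu)^{2/3-2N}$ for all $z>0$.
\end{theorem}
\noindent The density $\kappa$ is given in \eqref{eq:kappa}. The constant $1$ in \eqref{eq:env} is optimal on every ray, by \eqref{eq:formal}. The expansion can also be differentiated, and so controls the modulus through \eqref{eq:def}.

\begin{theorem}\label{thm:deriv}
Let $r=z+\nu$, $\delta>0$ and $N\geq1$, and let $D$ be any finite product of the vector fields $z\partial_z$ and $r\partial_\nu$. Then
\[|D(\Phi-S_N)|\leq C_{N,D,\delta}\,r^{2/3-2N}\qquad(z\geq\delta,\ \nu\geq0).\]
Hence $z^{-2/3}\Phi$ and $z^{1/3}m$ are smooth functions of $(\nu/z,z^{-2})\in[0,\infty)^2$, the second one positive.
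\end{theorem}

Thus $\Phi$ needs no blow-up at the turning point. Sher's space $Q$ is obtained from the $(z^{-1/3},\nu^{-1/3})$-quadrant by blowing up the corner and then, parabolically, the end of the diagonal. In order of increasing $z/\nu$, its boundary hypersurfaces at infinity are oe, obe, fe, abe and ae. His theorems hold on a neighborhood $U_a\cup U_o$ of these whose closure avoids $\{z=0\}$ and $\{\nu=0\}$. Here $U_a$ stays away from oe and obe, and $U_o$ lies in $\{z^{-1/3}-\nu^{-1/3}>3/\nu\}$. Let $\rho_H$ be a defining function for $H$, and write $f\simeq g$ if $f/g$ is smooth and positive up to the boundary.

\begin{corollary}\label{cor:Q}
On $U_a$, the function $\rho_{abe}^3\rho_{ae}^3\theta_\nu(z)$ is smooth and $M_\nu(z)\simeq\rho_{fe}\rho_{abe}^{3/2}\rho_{ae}^{3/2}$. On $U_o$,
\[M_\nu(z)e^{-F}\simeq\rho_{fe}\rho_{obe}^{3/2}\rho_{oe}^{3/2},\qquad \theta_\nu(z)+\frac\pi2\simeq e^{-2F}.\]
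\end{corollary}
\noindent This contains Theorems 1.1 and 1.2 of \cite{sher} and shows that no logarithms occur. The last relation gives the exponentially small asymptotics of the phase that were deferred at the end of \cite[\S5]{sher}.

In the oscillatory region, Debye's expansions of the phase and modulus are
\begin{align}
\theta_\nu(z)-\Xi+\frac\pi4&\sim-\frac{3z^2+2\nu^2}{24(z^2-\nu^2)^{3/2}}+\cdots,\label{eq:dphase}\\
A:=\frac\pi2\sqrt{z^2-\nu^2}\,M_\nu^2(z)&\sim1-\frac{z^2(z^2+4\nu^2)}{8(z^2-\nu^2)^3}+\cdots,\label{eq:dmod}
\end{align}
with terms grouped by degree of homogeneity.

\begin{theorem}\label{thm:debye}
For all $z>\nu\geq0$ the expansion \eqref{eq:dphase} is enveloping. So are the expansions, obtained from \eqref{eq:dmod}, of $\log A$ and of $A^c-1$ for $0<|c|\leq1$.
\end{theorem}
\noindent This covers $M$, $M^2$ and $\partial_z\theta$, and extends the phase bounds of \cite{flps} to all orders.

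Finally, for $a>0$ define $X(\nu,a)$ by $\Phi(X,\nu)=-a$. If $a_n$ and $b_n$ are the negative zeros of $\Ai$ and $\Bi$, then $j_{\nu,n}=X(\nu,|a_n|)$ and $y_{\nu,n}=X(\nu,|b_n|)$. Reverting \eqref{eq:formal} gives
\begin{equation}\label{eq:zeros}
\lambda^{-1}X(\lambda\nu,\lambda^{2/3}a)\sim X_0+X_1\lambda^{-2}-X_2\lambda^{-4}+\cdots,\qquad \Xi(X_0,\nu)=\tfrac23a^{3/2}.
\end{equation}
This is Olver's uniform expansion of the zeros \cite{olver54,dunstera}.

\begin{theorem}\label{thm:zeros}
For all $\nu\geq0$, $a>0$ and $N\geq1$,
\[0<(-1)^{N-1}\Big(X(\nu,a)-X_0-\sum_{k=1}^{N-1}(-1)^{k-1}X_k\Big)<X_N.\]
\end{theorem}

The idea of the proofs is to rotate $\lambda$ in \eqref{eq:formal} to the imaginary axis. There the Bessel and Airy connection formulas differ by the single positive number $e^{-2\pi\nu|\lambda|}$. This fixes the sign of an imaginary part, and Cauchy's formula does the rest. Reading an enveloping property off the imaginary axis is the method of Nemes \cite{nemes21}, who worked at fixed order; he also derived Cauchy-type representations of the Debye remainders of the Hankel functions \cite{nemes14}. The main work here is to continue $\Phi$ and its inverse to the whole half-plane $\re\lambda>0$.

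Section 2 gives examples and explains one limitation of the results. Section 3 collects facts about Bessel functions of complex order. We prove Theorem \ref{thm:main} in section 4, Theorems \ref{thm:debye} and \ref{thm:deriv} and Corollary \ref{cor:Q} in section 5, and Theorem \ref{thm:zeros} in section 6. An appendix contains background on Airy functions and Stieltjes transforms.

\section{Applications and Examples}

\subsection{The coefficients}\label{sec:coeff}
Let $q=|\nu^2-z^2|^{1/2}$. For $z\neq\nu$, the $k$th term of Debye's series \cite[10.19(ii)]{dlmf} is $q^{-k}$ times a polynomial in $\nu^2/q^2$. At $\nu=0$ the series is Hankel's. Inserting it and the Airy expansions into $\theta=\Theta(\Phi)$ and solving formally gives \eqref{eq:formal}. Hence, for $k\geq1$ and $z<\nu$,
\begin{equation}\label{eq:structure}
\Phi_k=F^{-1/3}\times\big(\text{a polynomial in }F^{-1},\ q^{-1},\ \nu^2/q^2\big).
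\end{equation}
For $z>\nu$ the same holds with $\Xi$ in place of $F$, so $\Phi_k$ is analytic down to $\nu=0$. In Dunster's notation, $\Phi_k=(-1)^{k-1}\nu^{2/3-2k}\Upsilon_k(z/\nu)$. For example,
\[\Phi_1=\frac{3z^2+2\nu^2}{24q^3|\Phi_0|^{1/2}}-\frac5{48\Phi_0^2},\qquad \Phi_1(\nu,\nu)=\frac{2^{1/3}}{70}\nu^{-4/3}.\]
The first case of Theorem \ref{thm:main} is
\[\Theta(\Phi_0+\Phi_1)<\theta_\nu(z)<\Theta(\Phi_0)\qquad(z>0,\ \nu\geq0).\]
Unlike the Debye bounds, this enclosure stays narrow at the turning point.

\subsection{Exponential accuracy}
Take $N=\lceil\pi\nu\rceil$ in Theorem \ref{thm:main}. Stirling's formula gives
\[\sup_{z>0}|\Phi-S_N|=O(\nu^{-1/2}e^{-2\pi\nu})\qquad(\nu\to\infty).\]

\subsection{Zeros and the disk}
Dunster \cite{dunsterb} treats $j_{\nu,n}$ with $N=3$ and $\nu\geq1$. His upper bound for the remainder is $(1.013023+\chi_n\nu^{-5/3})X_3$, with an explicit $\chi_n>0$. Theorem \ref{thm:zeros} gives the constant $1$ for every $N$ and every $\nu\geq0$. At $\nu=0$ the coefficients listed in \cite{dunsterb} become
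\[X_1=\frac1{18X_0},\qquad X_2=\frac{71}{1944X_0^3},\qquad X_3=\frac{6673}{58320X_0^5}.\]
For $j_{0,1}=2.40483$ the successive truncations are $2.38345$, $2.40676$, $2.40406$ and $2.40555$.

The number of Dirichlet eigenvalues of the unit disk not exceeding $z^2$ is
\[\sum_{n\in\mathbb Z,\ |n|<z}\Big\lfloor\frac1\pi\Theta(\Phi(z,|n|))+\frac12\Big\rfloor.\]
Replacing $\Phi$ by $S_N$ gives an upper bound for odd $N$ and a lower bound for even $N$.

\subsection{The amplitude}
The derivative of \eqref{eq:env} is false: the expansion of $m^{-2}$ is not enveloping on the whole quadrant. Indeed, $\Phi_1(z,1)$ is positive and tends to $0$ as $z\to0$ and as $z\to\infty$, so $\partial_z\Phi_1$ vanishes on some ray. If the first remainder were bounded by the first omitted term, $m^{-2}$ would be homogeneous of degree $2/3$ on that ray. But $m^{-2}=\Ai(\Phi)^2/J_\nu(z)^2$ decays more slowly than any power as we approach the origin, by \eqref{eq:small} below. For the modulus we therefore claim optimal constants only when $z>\nu$. Elsewhere we have Theorem \ref{thm:deriv}, whose constants are not explicit.

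\section{Bessel functions of complex order}

Let $\Lambda=\{0<\arg\lambda<\pi/2\}$ and $\Lambda'=\overline\Lambda\setminus\{0\}$. Set $\omega=e^{2\pi i/3}$ and
\[P(u)=\frac{\Bi(u)}{\Ai(u)},\qquad B(x,\mu)=-\frac{Y_\mu(x)}{J_\mu(x)},\]
regarded as maps into the Riemann sphere. Then $1-iB=H^{(1)}/J$ and $1+iB=H^{(2)}/J$, and \eqref{eq:def} implies
\begin{equation}\label{eq:lift}
P(\Phi)=B.
\end{equation}
By the Wronskian identities, $P$ and $\xi\mapsto B(e^\xi,\mu)$ are locally biholomorphic. We will often use the following consequence: two continuous solutions of an equation such as \eqref{eq:lift}, on a connected parameter set, agree everywhere if they agree at one point.

If $C$ is any of the Bessel functions, $w(\xi)=C_{\lambda\nu}(\lambda e^\xi)$ satisfies
\begin{equation}\label{eq:ode}
w''=\lambda^2(\nu^2-e^{2\xi})w.
\end{equation}

\begin{lemma}\label{lem:nozero}
If $\lambda\in\Lambda$, $z>0$ and $\nu\geq0$, then $J_{\lambda\nu}(\lambda z)$, $H^{(1)}_{\lambda\nu}(\lambda z)$ and $H^{(2)}_{\lambda\nu}(\lambda z)$ are all nonzero. Equivalently, $B(\lambda z,\lambda\nu)\notin\{\infty,i,-i\}$.
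\end{lemma}
\begin{proof}
Suppose $w(\log z)=0$. Integrating $d(\overline ww')$ along a path from $\log z$ on which $\overline ww'\to0$ gives
\[\int|w'|^2\,\overline{d\xi}+\lambda^2\int(\nu^2-e^{2\xi})|w|^2\,d\xi=0.\]
For $J$, go along the real axis to $-\infty$; for $H^{(1)}$, go to $+\infty$. In both cases the first integral is real and nonzero and the second is real. So $\lambda^2$ is real, a contradiction.

For $H^{(2)}$, let $\alpha=\arg\lambda$. Go in the direction $e^{-2i\alpha}$ until $\im\xi=-\pi/2$, then horizontally to the right. There $H^{(2)}$ decays exponentially. On the first piece $\im\overline{d\xi}>0$, $\lambda^2d\xi>0$ and $\im(\nu^2-e^{2\xi})\geq0$. On the second, $d\xi>0$, $\nu^2-e^{2\xi}>0$ and $\im\lambda^2>0$. The left side therefore has positive imaginary part, again a contradiction.
\end{proof}

Next we record Debye's approximations, which we need up to the imaginary axis.

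\begin{lemma}\label{lem:debye}
As $\lambda\to\infty$ in $\Lambda'$, the following hold uniformly in $\arg\lambda$.
\begin{enumerate}
\item For $(z_0,\nu)$ in a compact subset of $\{z_0>\nu\geq0\}$ and complex $z$ with $|z-z_0|\leq1/|\lambda|$,
\[H^{(1,2)}_{\lambda\nu}(\lambda z)=\Big(\frac2{\pi\lambda}\Big)^{1/2}(z^2-\nu^2)^{-1/4}e^{\pm i(\lambda\Xi-\pi/4)}(1+O(\lambda^{-1})).\]
\item For fixed $0<z<\nu$, we have $1+iB(\lambda z,\lambda\nu)=2ie^{2\lambda F}(1+O(\lambda^{-1}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{olver97} for $w''=\lambda^2fw$. Let $G'=\pm f^{1/2}$. Suppose that along some path $\re(\lambda G)$ is nondecreasing and $\int|f^{-1/4}(f^{-1/4})''|\,|d\xi|$ is finite. Then the solution asymptotic to $f^{-1/4}e^{\lambda G}$ at the start of the path has this form along the path, with relative error $O(\lambda^{-1})$, and there is a corresponding estimate for its derivative.

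Apply this to \eqref{eq:ode}, with the following paths in the variable $z=e^\xi$.
\begin{itemize}
\item For $J$ and $z<\nu$, take $G=-F$ and go along the real axis from $0$.
\item For $H^{(1)}$ and $z>\nu$, take $G=i\Xi$ and go along the real axis from $+\infty$.
\item For $H^{(2)}$ and $z\neq\nu$, take $G=F$, continued through the fourth quadrant, so that $G=-i\Xi$ for $z>\nu$. Go up the imaginary axis from $-i\infty$ to $-iz$, then along the circle to $z$.
\end{itemize}
The first two paths clearly satisfy the monotonicity condition. On the third, $dG=-\sqrt{\nu^2-z^2}\,d\xi$, where the square root has argument in $[0,\pi/2]$ and is positive on the imaginary axis. Hence $\arg dG\in[-\pi/2,0]$ and $\re(\lambda\,dG)\geq0$. The error integrals converge, locally uniformly in $(z,\nu)$.

Hankel's expansions at infinity, and the power series of $J$ with Stirling's formula, fix the constants. This gives (1) at $z=z_0$. For $z<\nu$ it gives $J\sim(2\pi\lambda q)^{-1/2}e^{-\lambda F}$ and $H^{(2)}\sim i(2/\pi\lambda q)^{1/2}e^{\lambda F}$, hence (2). Gronwall's inequality extends (1) to the disc of radius $1/|\lambda|$.
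\end{proof}

Finally we compute on the imaginary axis. For $y>0$ and $\sigma\geq0$ put
\[R=R(y,\sigma)=2\pi e^{-\pi\sigma}\frac{\re I_{i\sigma}(y)}{K_{i\sigma}(y)}\in\mathbb R\cup\{\infty\},\qquad\epsilon=e^{-2\pi\sigma}.\]
We have $\partial_yR=2\pi e^{-\pi\sigma}/(yK_{i\sigma}^2)$, and $R\sim2e^{2y-\pi\sigma}$ as $y\to\infty$. By \cite[10.27]{dlmf},
\[J_{i\sigma}(iy)=e^{-\pi\sigma/2}I_{i\sigma}(y),\quad H^{(1)}_{i\sigma}(iy)=\frac{2e^{\pi\sigma/2}}{\pi i}K_{i\sigma}(y),\quad\im I_{i\sigma}=-\frac{\sinh\pi\sigma}\pi K_{i\sigma}.\]
Therefore, at $(x,\mu)=(iy,i\sigma)$,
\begin{equation}\label{eq:imag}
\frac4{1-iB}=1+i(R+i\epsilon),\qquad\frac{H^{(2)}}{H^{(1)}}=\frac i2(R+i+i\epsilon).
\end{equation}
Comparing with the Airy identity \eqref{eq:sym}, we find that
\begin{equation}\label{eq:key}
P(\omega^{-1}v)=B(iy,i\sigma)\quad\Longleftrightarrow\quad P(v)=R+i\epsilon.
\end{equation}

\section{Asymptotics of the Bessel phase}

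We first solve \eqref{eq:key}, then continue $\Phi$ to $\Lambda'$, and then apply Lemma \ref{lem:stieltjes}.

\begin{lemma}\label{lem:v}
There is a continuous solution $v(y,\sigma)$ of $P(v)=R+i\epsilon$ on $\{y>0,\ \sigma\geq0\}$ such that:
\begin{enumerate}
\item $\im v\geq0$, with equality only where $K_{i\sigma}(y)=0$;
\item $v/|v|\to1$ and $\frac23v^{3/2}=y-\pi\sigma/2+o(1)$ as $y\to\infty$;
\item $\im v\leq\epsilon/(1-\epsilon)^2$ when $\sigma>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a map into the circle $\mathbb R\cup\{\infty\}$, $R$ is increasing in $y$. So the continuous branch of $-\arctan R$ that tends to $-\pi/2$ as $y\to\infty$ takes values in $(-\pi/2,\infty)$. Define $v_0\in\mathbb R$ by $\Theta(v_0)=-\arctan R$, so that $P(v_0)=R$. Now solve
\[\frac{dV}{ds}=i\pi\Ai(V)^2,\qquad V(0)=v_0,\qquad0\leq s\leq\epsilon.\]
If $R=\infty$, then $\Ai(v_0)=0$ and $V$ is constant. Otherwise $P(V(s))=R+is$. This segment avoids $\infty$ and $\pm i$, because $\epsilon<1$ when $\sigma>0$ and $R>0$ when $\sigma=0$. By Lemma \ref{lem:cover}, $V$ exists on all of $[0,\epsilon]$. Set $v=V(\epsilon)$. It is continuous in $(y,\sigma)$ by continuous dependence on initial data.

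If $R\neq\infty$, then $V$ initially moves into the upper half-plane. It cannot return to the real axis, where $P$ is real or infinite. This proves (1). By \eqref{eq:airy2}, (2) holds for $v_0$. It then holds for $v$, since $\log P(V)$ changes by $O(1/R)$.

For (3), Lemma \ref{lem:cover} gives a univalent branch of $P^{-1}$ on the unit disc about $R$ that sends $R$ to $v_0$. Its derivative at $R$ is $\pi\Ai(v_0)^2$, which is less than $1$ because $|\Ai|<0.54$ on $\mathbb R$. Koebe's growth theorem gives $|v-v_0|\leq\epsilon/(1-\epsilon)^2$.
\end{proof}

\begin{proposition}\label{prop:cont}
Fix $\nu\geq0$. The function $\Phi(\lambda z,\lambda\nu)$ extends to a continuous solution of \eqref{eq:lift} on $\{z>0,\ \lambda\in\Lambda'\}$. It is holomorphic in $\lambda\in\Lambda$, and
\[\Phi(itz,it\nu)=\omega^{-1}v(tz,t\nu)\qquad(t>0).\]
\end{proposition}
\begin{proof}
Let $\lambda$ range over a compact subset of $\Lambda'$ and let $z$ be large. Hankel's expansions give $H^{(1)}/H^{(2)}=e^{2i\vartheta}$ with $\vartheta=\lambda(z-\pi\nu/2)-\pi/4+O(1/z)$. Inverting \eqref{eq:airy1}, we get a continuous solution $-w$ of \eqref{eq:lift}, characterized by
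\[\tfrac23w^{3/2}=\lambda(z-\pi\nu/2)+o(1).\]
For $\lambda>0$ it is the real function $\Phi$, since $\theta_\nu(z)=z-\pi\nu/2-\pi/4+o(1)$ \cite[10.18.18]{dlmf}. For $\lambda=it$ it is $\omega^{-1}v(tz,t\nu)$, by \eqref{eq:key} and Lemma \ref{lem:v}(2).

The set $(0,\infty)\times\Lambda$ is simply connected. By Lemmas \ref{lem:nozero} and \ref{lem:cover}, the large-$z$ solution extends to a continuous solution on this set, holomorphic in $\lambda$.

It remains to check the boundary values. Let $\lambda_0\neq0$ lie on $\partial\Lambda$, and consider an interval $[z_1,Z]$ with $Z$ large. On $[z_1,Z]\times\{\lambda_0\}$ we have a continuous solution, namely the real $\Phi$ or $\omega^{-1}v$. Since $P$ is locally biholomorphic, it extends to a continuous solution on $[z_1,Z]\times E$, where $E$ is a small half-disc about $\lambda_0$ in $\Lambda'$. At $z=Z$ this is the large-$z$ solution. By uniqueness it agrees with the interior solution and with the stated boundary values throughout $[z_1,Z]\times E$.
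\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g(\lambda)=\lambda^{-2/3}\Phi(\lambda z,\lambda\nu)-\Phi_0(z,\nu)$. We check the hypotheses of Lemma \ref{lem:stieltjes}. Since $e^{-i\pi/3}\omega^{-1}=-1$, Proposition \ref{prop:cont} gives
\[\im g(it)=-t^{-2/3}\im v(tz,t\nu)\leq0.\]

As $\lambda\to0$ in $\Lambda'$, the power series of $J_{\pm\mu}$ give $B(\lambda z,\lambda\nu)=\frac2\pi\log(1/\lambda)+O(1)$. Inverting \eqref{eq:airy2} near the positive axis produces a continuous solution of \eqref{eq:lift} for small $\lambda$. It equals $\Phi$ for $\lambda>0$, because there $\theta\to-\pi/2$ and so $\Phi\to+\infty$. It therefore equals $\Phi$ throughout, and
\begin{equation}\label{eq:small}
\tfrac43\Phi(\lambda z,\lambda\nu)^{3/2}=\log\log(1/|\lambda|)+O(1),
\end{equation}
locally uniformly in $z$. In particular $g=O(|\lambda|^{-1})$.

Now let $\lambda\to\infty$ in $\Lambda'$, with $z\neq\nu$. If $z>\nu$, combine Lemma \ref{lem:debye}(1) with \eqref{eq:airy1}. If $z<\nu$, combine Lemma \ref{lem:debye}(2) with \eqref{eq:airy2}. In both cases we obtain a continuous solution of \eqref{eq:lift} of the form $\lambda^{2/3}(\Phi_0+O(\lambda^{-2}))$, and it is the only solution of this form. By \eqref{eq:formal} it equals $\Phi$ for $\lambda>0$, hence for all large $\lambda\in\Lambda'$. Thus $g\to0$.

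Lemma \ref{lem:stieltjes} and \eqref{eq:formal} now give the two integral formulas for $z\neq\nu$, with
\begin{equation}\label{eq:kappa}
\kappa(t)=\frac2\pi t^{1/3}\im v(tz,t\nu).
\end{equation}
For $z$ near $\nu>0$, this density is uniformly bounded on $(0,1]$ by \eqref{eq:small}. It decays exponentially on $[1,\infty)$, uniformly in $z$, by Lemma \ref{lem:v}(3). Dominated convergence extends the formulas to $z=\nu$. The density is not identically zero by Lemma \ref{lem:v}(1), so \eqref{eq:env} follows.

Finally, for $\nu>0$ and $N\geq2$, Lemma \ref{lem:v}(3) gives
\[\Phi_N\leq\frac2\pi\int_0^\infty t^{2N-5/3}\sum_{n\geq1}ne^{-2\pi n\nu t}\,dt
=\frac2\pi\,\frac{\Gamma(2N-\frac23)}{(2\pi\nu)^{2N-2/3}}\sum_{n\geq1}n^{5/3-2N}.\]
The last sum is at most $\sum n^{-7/3}<3/2<\pi/2$.
\end{proof}

\section{Asymptotics of the Bessel modulus and of derivatives}

\subsection{The oscillatory region}
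\begin{proof}[Proof of Theorem \ref{thm:debye}]
For $y\geq\sigma$ we have $K_{i\sigma}(y)>0$, because $(y\partial_y)^2K=(y^2-\sigma^2)K$ and $K$ is positive and decaying at infinity. Together with \eqref{eq:imag} and Lemma \ref{lem:nozero}, this shows that $H^{(1)}_{\lambda\nu}(\lambda z)$ and $H^{(2)}_{\lambda\nu}(\lambda z)$ do not vanish on the simply connected set $\{z>\nu,\ \lambda\in\Lambda'\}$. So $\theta=\frac1{2i}\log(H^{(1)}/H^{(2)})$ and $\log M^2=\log(H^{(1)}H^{(2)})$ extend continuously to this set, holomorphically in $\lambda\in\Lambda$. Put
\[g_1(\lambda)=\Xi-\lambda^{-1}\Big(\theta_{\lambda\nu}(\lambda z)+\frac\pi4\Big),\qquad g_2(\lambda)=-\log A(\lambda z,\lambda\nu).\]

Let $\beta(t)\in(0,\pi)$ be the argument of $R+i+i\epsilon$ at $(y,\sigma)=(tz,t\nu)$. At $\lambda=it$ the function $H^{(1)}$ is purely imaginary, so \eqref{eq:imag} gives
\[\re\theta+\frac\pi4=-\frac\beta2,\qquad\arg(\lambda M^2)=\beta.\]
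A priori these hold modulo $\pi$ and $2\pi$. They hold exactly because all four quantities are continuous in $z$ and tend to $0$ as $z\to\infty$. Hence
\[\im g_1(it)=-\frac\beta{2t},\qquad\im g_2(it)=-\beta,\qquad\im\frac{e^{cg_2(it)}-1}c=-|e^{cg_2(it)}|\frac{\sin c\beta}c.\]
All three are negative when $0<|c|\leq1$.

The functions $g_1$, $g_2$ and $(e^{cg_2}-1)/c$ tend to $0$ at infinity, by Lemma \ref{lem:debye}(1) and the real expansions \eqref{eq:dphase} and \eqref{eq:dmod}. They are $O(|\lambda|^{-1})$ at $0$, where $\theta$ is bounded and $M^2\sim\frac4{\pi^2}\log^2\lambda$. Lemma \ref{lem:stieltjes} applies to each of them and proves the theorem.
\end{proof}
\noindent In particular, for $z>\nu\geq0$,
\[\theta_\nu(z)=\Xi-\frac\pi4-\frac1\pi\int_0^\infty\frac{\beta(t)}{1+t^2}\,dt,\qquad\log A=-\frac2\pi\int_0^\infty\frac{t\beta(t)}{1+t^2}\,dt.\]

\subsection{Differentiation of the expansion}
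Theorem \ref{thm:main} gives remainders of arbitrarily high order. As in \cite[Proposition 18.1.4]{hormander}, crude bounds on the derivatives are then enough. All estimates in this subsection are for $z\geq\delta$ and $\nu\geq0$.

\begin{lemma}\label{lem:crude}
Every partial derivative of $\Phi$ is bounded by a constant times a power of $r$.
\end{lemma}
\begin{proof}
Nicholson's formula \cite[\S13.73]{watson} can be written
\[M_\nu^2(z)=\frac8{\pi^2}\int_0^\infty\!\!\int_0^\infty e^{-2z\sinh t\cosh s}\cosh(2\nu t)\,ds\,dt.\]
Thus $L(z,\nu)=M_\nu^2(z)$ is the Laplace transform of a positive measure on $\mathbb R^2$, finite for $z>0$ and $\nu\in\mathbb R$. In particular $\log L$ is convex. For $z\geq\delta/2$ we have $2|\nu|t-z\sinh t\leq C|\nu|^{3/2}$, so
\[M_0^2(z)\leq L\leq e^{C|\nu|^{3/2}}M_0^2(z/2),\qquad|\log L|\leq C(z+|\nu|)^2.\]
By convexity, $L$ varies by a bounded factor within distance $2h$ of $(z,\nu)$, where $h=cr^{-2}$ and $c$ is small. Positivity of the measure gives
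\[|\partial^\alpha L(z,\nu)|\leq\alpha!\,h^{-|\alpha|}\sum_{\pm,\pm}L(z\pm h,\nu\pm h)\leq C_\alpha r^{2|\alpha|}L(z,\nu).\]
So all derivatives of $\log L$ are polynomially bounded. We also get
\[\theta_\nu(z)+\frac\pi2\geq\int_{z-h}^z\frac{2\,ds}{\pi sL(s,\nu)}\geq\frac{c'}{r^3L}.\]
The Airy asymptotics give $\Theta(u)+\pi/2\leq C(1+|u|)\cM(u)^{-2}$ on $\mathbb R$. Also $\Phi=O(r)$, by \eqref{eq:env} with $N=1$. Hence $m^{-2}=\cM(\Phi)^2/L=O(r^4)$.

Watson's formula \cite[\S13.73]{watson} states that $\partial_\nu\theta=-4W/(\pi L)$, where
\[W=\int_0^\infty K_0(2z\sinh t)e^{-2\nu t}\,dt.\]
All derivatives of $W$ are bounded. With $\ell=\log\cM^2$, whose derivatives grow polynomially on $\mathbb R$, we have
\[\partial_z\Phi=-\frac2zm^{-2},\qquad\partial_\nu\Phi=4Wm^{-2},\qquad\nabla m^{-2}=m^{-2}\big(\ell'(\Phi)\nabla\Phi-\nabla\log L\big).\]
The lemma follows by induction on the order of the derivative.
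\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deriv}]
We first claim that $D\Phi_0=O(r)$, and that $D\Phi_k=O(r^{2/3-2k})$ for $k\geq1$. For $z\geq\nu/2$ this follows from homogeneity and analyticity. For $z\leq\nu/2$, the function $F/\nu-\log(\nu/z)$ is analytic in $z/\nu$. So $c\nu\leq F\leq C\nu\log(\nu/z)$ and $DF=O(F)$. Also $q$ is comparable to $\nu$ and $Dq=O(q)$. The claim now follows from \eqref{eq:structure} and homogeneity.

Put $E_n=\Phi-S_n$. On a unit square in our region, Theorem \ref{thm:main} gives $\|E_n\|_{C^0}=O(r^{2/3-2n})$. Lemma \ref{lem:crude} and the claim give $\|E_n\|_{C^j}=O(r^{p_j})$, with $p_j$ independent of $n$. Since
\[\|f\|_{C^j}^2\leq C_j\|f\|_{C^0}\|f\|_{C^{2j}},\]
we get $DE_n=O(r^{2/3-2N})$ once $n$ is large enough. As $E_N-E_n$ is a signed sum of the $\Phi_k$ with $N\leq k<n$, the estimate follows.

In the coordinates $s=\nu/z$ and $h=z^{-2}$, the fields $\partial_s$ and $h\partial_h$ are smooth combinations of $z\partial_z$ and $r\partial_\nu$. So $z^{-2/3}\Phi$ has a Taylor expansion in $h$ with smooth coefficients, and the remainder estimates survive differentiation. It is therefore smooth up to $h=0$. By \eqref{eq:def}, so is $z^{-2/3}m^{-2}$. The latter is positive at $h=0$ because
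\begin{equation}\label{eq:m0}
-z\partial_z\Phi_0=\sqrt{(\nu^2-z^2)/\Phi_0}>0.\qedhere
\end{equation}
\end{proof}

\subsection{The lift to $Q$}
\begin{proof}[Proof of Corollary \ref{cor:Q}]
The coordinates in \cite[\S2]{sher} show that
\[z^{-1/3}\simeq\rho_{obe}\rho_{fe}\rho_{abe}\rho_{ae},\qquad\nu^{-1/3}\simeq\rho_{oe}\rho_{obe}\rho_{fe}\rho_{abe}.\]
They also show that $|\nu/z-1|\simeq\rho_{fe}^2$ near the two corners of fe, and that $z^{2/3}(\nu/z-1)$ is smooth near the interior of fe.

First work away from oe. By Theorem \ref{thm:deriv}, $m\simeq z^{-1/3}$ and $z^{4/3}(\Phi-\Phi_0)$ is smooth. Moreover $\Phi_0\big/\big(z^{2/3}(\nu/z-1)\big)$ is smooth and positive. Hence:
\begin{itemize}
\item near the interior of fe, $\Phi$ is smooth, and so is $F$ on $U_o$;
\item near abe and ae, $-\Phi\simeq(\rho_{abe}\rho_{ae})^{-2}$;
\item near obe, $\Phi\simeq\rho_{obe}^{-2}$ and $\frac23\Phi^{3/2}-F$ is smooth.
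\end{itemize}
Insert these into \eqref{eq:def} and use the real Airy asymptotics recalled after \eqref{eq:airy2}. This proves all the assertions away from oe.

Near oe we have $\delta\leq z\leq\nu/2$ and $\Phi^{-3/2}=O(1/\nu)$. Insert Theorem \ref{thm:deriv} into \eqref{eq:def} again, using \eqref{eq:m0}. We find that $q^{1/2}Me^{-F}$ and $(\theta+\pi/2)e^{2F}$ have expansions in terms homogeneous of degree $0,-1,-2,\dots$. The remainders, with all their $D$-derivatives, vanish to arbitrarily high order in $1/\nu$. On each ray these expansions must agree with those obtained from Debye's series. So their terms are $\nu^{-k}$ times polynomials in $\nu/q$, with leading terms $\sqrt{2/\pi}$ and $1/2$. Such terms are smooth on $Q$ near oe, and $1/\nu\simeq\rho_{oe}^3\rho_{obe}^3$ there. Both functions are therefore smooth and positive, which completes the proof.
\end{proof}

\section{Asymptotics of the zeros}

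We prove Theorem \ref{thm:zeros}. Fix $a>0$, write $x=e^\xi$, and consider the equation
\begin{equation}\label{eq:star}
B(e^\xi,\lambda\nu)=P(-\lambda^{2/3}a),\qquad\lambda\in\overline\Lambda,\ \nu\geq0.
\end{equation}
For $\lambda\geq0$ it has the real solution $x=X(\lambda\nu,\lambda^{2/3}a)$. Continuous solutions $\xi$ are holomorphic in $\lambda\in\Lambda$, and can be continued along a path of parameters for as long as they remain bounded. We will solve \eqref{eq:star} on the boundary of a large quarter-disc and fill in the interior by deforming $\nu$.

\medskip\noindent\textbf{Step 1: the case $\nu=0$.}
Apply section 4 with $(z,\nu)=(1,0)$. The function $\Phi(x,0)$ is continuous on $\Lambda'$, and it tends to infinity as $x\to0$ or $x\to\infty$. On the positive axis it is real, with negative derivative. Moreover
\begin{equation}\label{eq:fence}
\im\big(x^{-2/3}\Phi(x,0)\big)<0\qquad(0<\arg x\leq\pi/2).
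\end{equation}
This follows from \eqref{eq:st} in the interior and from Lemma \ref{lem:v}(1) on the imaginary axis.

Fix $\alpha\in(0,\pi/2]$. Solve $\Phi(x,0)=-\lambda^{2/3}a$ along the ray $\arg\lambda=\alpha$, starting at $\lambda=0$ from the positive zero of $\Phi(\cdot,0)$. The solution enters the sector $0<\arg x<\alpha$. It cannot reach $\arg x=0$, where $\Phi$ is real. It cannot reach $\arg x=\alpha$, by \eqref{eq:fence}. Nor can it approach $0$ or $\infty$ at finite $\lambda$. So it exists on the whole ray. Continuation along rays thus gives a continuous solution of \eqref{eq:star} on $\overline\Lambda$ for $\nu=0$, with $x\in\Lambda$ when $\lambda=it$, $t>0$.

\medskip\noindent\textbf{Step 2: the imaginary axis.}
Fix $\lambda=it$ with $t>0$, and continue this solution in $\nu$. Put $\mu=it\nu$ and $p=P(t^{2/3}a)>P(0)=\sqrt3$. By \eqref{eq:sym}, equation \eqref{eq:star} says that
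\[H^{(2)}_\mu(x)/H^{(1)}_\mu(x)=\tfrac i2(p+i).\]
The right side is independent of $\nu$ and has modulus greater than $1$. For $\arg x=\pi/2$ this contradicts \eqref{eq:imag}, since $\epsilon>0$. For $x>0$ the left side has modulus $e^{-\pi t\nu}\leq1$. So $x$ stays in $\Lambda$.

We check that $\xi$ stays bounded as $\nu\uparrow\nu_1$, for any finite $\nu_1>0$. For large $|x|$, the ratio above is $\exp(-2ix+O(1))$ with a continuous exponent. This exponent is constant on each $\nu$-interval on which $|x|$ stays large, so $x$ is bounded. For small $|x|$,
\[\cos\pi\mu+P(-\lambda^{2/3}a)\sin\pi\mu=\frac{J_{-\mu}(x)}{J_\mu(x)}=\exp(-2\mu\xi+O(1)),\]
again with a continuous exponent. The left side is continuous in $\nu$, and $\re(\mu\xi)=-t\nu\arg x$ is bounded. If $x$ accumulated at $0$, the left side would therefore be nonzero at $\nu_1$. Near $\nu_1$ the exponent would then change by a bounded amount on each interval on which $|x|$ stays small. This bounds $\xi$, a contradiction.

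Hence the solution exists for all $\nu\geq0$. It is jointly continuous for $t\geq0$, being independent of $\nu$ at $t=0$, and
\begin{equation}\label{eq:sign}
\im(x/\lambda)<0\qquad(\lambda=it,\ t>0).
\end{equation}

\medskip\noindent\textbf{Step 3: large $\lambda$.}
Fix $\nu_0$ and let $0\leq\nu\leq\nu_0$. Note that $X_0>\nu$. Write $x=\lambda z$ with $|z-X_0|\leq1/|\lambda|$. By Lemma \ref{lem:debye}(1) and \eqref{eq:airy1}, equation \eqref{eq:star} takes the form
\[\Xi(z,\nu)-\Xi(X_0,\nu)=O(\lambda^{-2}),\]
with an error holomorphic in $z$. By Rouch\'e's theorem it has exactly one root in this disc when $\lambda\in\Lambda'$ and $|\lambda|\geq T_0$, for some $T_0$. The root is continuous in $(\lambda,\nu)$ and equals $X_0+O(\lambda^{-2})$. By Theorem \ref{thm:main} the real solution also has this form, so the two agree for $\lambda>0$.

\medskip\noindent\textbf{Step 4: the interior.}
Let $\Omega=\{\lambda\in\overline\Lambda:|\lambda|\leq T\}$ with $T\geq T_0$. The real solution and Steps 2 and 3 give solutions on the three sides of $\Omega$, continuous in $\nu\in[0,\nu_0]$. At $\nu=0$ all three are restrictions of the solution from Step 1; on the arc, this is because the two agree at $\lambda=T$. By uniqueness they match at the corners for every $\nu$.

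Let $I\subseteq[0,\nu_0]$ be the set of $\nu$ for which these boundary values extend to a continuous solution $\xi_\nu$ on $\Omega$. Then $0\in I$. The set $I$ is open, by the implicit function theorem and the compactness of $\Omega$. It is closed, because the maximum principle gives
\[\sup_\Omega|\xi_\nu-\xi_{\nu'}|=\sup_{\partial\Omega}|\xi_\nu-\xi_{\nu'}|\qquad(\nu,\nu'\in I).\]
So $I=[0,\nu_0]$. Solutions for different $T$ agree on the real axis, so together they define a solution on $\overline\Lambda$.

Finally, put $g(\lambda)=e^{\xi_\nu(\lambda)}/\lambda-X_0$. It is real on the positive axis and $O(|\lambda|^{-1})$ at $0$. It tends to $0$ at infinity by Step 3, and $\im g(it)<0$ by \eqref{eq:sign}. Lemma \ref{lem:stieltjes} and \eqref{eq:zeros} complete the proof of Theorem \ref{thm:zeros}.\qed

\appendix
\section{Background on Airy functions and Stieltjes transforms}

\subsection{The Airy quotient}
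The Wronskian and connection formulas \cite[9.2]{dlmf} give
\begin{equation}\label{eq:sym}
P'=\frac1{\pi\Ai^2},\qquad(1-iP(u))(1+iP(\omega u))=4.
\end{equation}
The expansions \cite[9.7]{dlmf} give, at infinity,
\begin{align}
\frac{1-iP(-w)}{1+iP(-w)}&=e^{2i\Theta(-w)},\quad\Theta(-w)=\tfrac23w^{3/2}-\tfrac\pi4+O(w^{-3/2})&&(|\arg w|\leq\tfrac\pi2),\label{eq:airy1}\\
1+iP(u)&=2i\exp\big(\tfrac43u^{3/2}+O(u^{-3/2})\big)&&(-\tfrac\pi6\leq\arg u\leq\tfrac\pi2).\label{eq:airy2}
\end{align}
The exponents are holomorphic. By Rouch\'e's theorem they can be inverted, as functions of $w^{3/2}$ or $u^{3/2}$, near infinity in any smaller sector.

On the real axis the Airy expansions may be differentiated. As $u\to-\infty$, the functions $|u|^{1/4}\cM$ and $|u|^{-3/2}\Theta$ are smooth positive functions of $|u|^{-3/2}$. As $u\to+\infty$, the same is true of $u^{1/4}e^{-\frac23u^{3/2}}\cM$ and $e^{\frac43u^{3/2}}(\Theta+\pi/2)$.

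\begin{lemma}\label{lem:cover}
The map $P$ is a covering over the complement of $\{\infty,i,-i\}$ in the sphere.
\end{lemma}
\begin{proof}
As $P$ is a local homeomorphism, it suffices to show that paths lift. A lift can fail to continue only by tending to infinity. So suppose that $P\to c\notin\{\infty,\pm i\}$ along a path to infinity. By \eqref{eq:airy2} and \eqref{eq:sym}, $P$ tends to $\infty$, $i$ and $-i$ along the rays $\arg u=0$, $2\pi/3$ and $-2\pi/3$. The path therefore eventually stays in one of the three sectors between these rays. The symmetry \eqref{eq:sym} permutes the sectors and the three values, so we may assume this sector contains the negative axis. Then $e^{2i\Theta}$ has a finite nonzero limit, so $\Theta$ converges along the path. This contradicts \eqref{eq:airy1}.
\end{proof}

\subsection{Stieltjes transforms}
The following lemma is standard.

\begin{lemma}\label{lem:stieltjes}
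Let $g$ be continuous on $\Lambda'$, holomorphic on $\Lambda$ and real on $(0,\infty)$. Suppose that $g=O(|\lambda|^{-1})$ at $0$, that $g\to0$ at $\infty$, and that $\kappa(t):=-\frac2\pi t\im g(it)\geq0$. Then
\begin{equation}\label{eq:st}
g(\lambda)=\int_0^\infty\frac{\kappa(t)}{\lambda^2+t^2}\,dt\qquad(0\leq\arg\lambda<\pi/2).
\end{equation}
If also $g(\lambda)\sim\sum_{k\geq1}(-1)^{k-1}g_k\lambda^{-2k}$ as $\lambda\to+\infty$, then for all $N\geq1$
\[g_N=\int_0^\infty t^{2N-2}\kappa(t)\,dt,\qquad g(1)-\sum_{k=1}^{N-1}(-1)^{k-1}g_k=(-1)^{N-1}\int_0^\infty\frac{t^{2N-2}\kappa(t)}{1+t^2}\,dt.\]
In particular the series envelops $g(1)$ unless $\kappa\equiv0$.
\end{lemma}
\begin{proof}
By reflection, $g$ is a holomorphic function of $\lambda^2$ on $\mathbb C\setminus(-\infty,0]$. Apply Cauchy's formula on a keyhole contour. The two circles contribute nothing in the limit, and the two sides of the cut give \eqref{eq:st}. The integral converges absolutely because $\kappa\geq0$.

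Suppose that $g_1,\dots,g_{N-1}$ are the stated moments. Expanding the kernel gives
\[(-1)^{N-1}\lambda^{2N}\Big(g(\lambda)-\sum_{k=1}^{N-1}(-1)^{k-1}g_k\lambda^{-2k}\Big)=\int_0^\infty\frac{\lambda^2}{\lambda^2+t^2}\,t^{2N-2}\kappa(t)\,dt.\]
Letting $\lambda\to+\infty$ identifies $g_N$, by monotone convergence. Setting $\lambda=1$ gives the remainder.
\end{proof}

\begin{thebibliography}{FLPS24}
\bibitem[Che50]{cherry} T. M. Cherry. \emph{Uniform asymptotic formulae for functions with transition points.} Trans. Amer. Math. Soc. \textbf{68} (1950), 224--257.
\bibitem[DLMF]{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Chapters 9 and 10. \url{https://dlmf.nist.gov}.
\bibitem[Dun23]{dunstera} T. M. Dunster. \emph{Uniform asymptotic expansions for the zeros of Bessel functions.} arXiv:2310.16016.
\bibitem[Dun24]{dunsterb} T. M. Dunster. \emph{Error bounds for a uniform asymptotic approximation of the zeros of the Bessel function $J_\nu(x)$.} arXiv:2405.08208.
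\bibitem[FLPS24]{flps} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher. \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives.} SIAM J. Math. Anal. \textbf{56} (2024); arXiv:2402.06956.
\bibitem[H\"or85]{hormander} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III.} Springer, Berlin (1985).
\bibitem[Nem14]{nemes14} G. Nemes. \emph{The resurgence properties of the large order asymptotics of the Hankel and Bessel functions.} Anal. Appl. \textbf{12} (2014); arXiv:1309.2209.
\bibitem[Nem21]{nemes21} G. Nemes. \emph{Proofs of two conjectures on the real zeros of the cylinder and Airy functions.} SIAM J. Math. Anal. \textbf{53} (2021); arXiv:2010.13069.
\bibitem[Olv54]{olver54} F. W. J. Olver. \emph{The asymptotic expansion of Bessel functions of large order.} Philos. Trans. Roy. Soc. London Ser. A \textbf{247} (1954), 328--368.
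\bibitem[Olv97]{olver97} F. W. J. Olver. \emph{Asymptotics and Special Functions.} A. K. Peters, Wellesley, MA (1997).
\bibitem[QW99]{qw} C. K. Qu and R. Wong. \emph{``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$.} Trans. Amer. Math. Soc. \textbf{351} (1999), 2833--2859.
\bibitem[Rei26]{reif} U. Reif. \emph{New enclosures for Bessel functions.} Conference abstract, Approximation Theory and Special Functions (ATSF 2026), Ankara (2026).
\bibitem[She23]{sher} D. A. Sher. \emph{Joint asymptotic expansions for Bessel functions.} Pure Appl. Anal. \textbf{5} (2023), no. 2, 461--505; arXiv:2203.06329.
\bibitem[Sus23]{sussman} E. Sussman. \emph{Full semiclassical asymptotics near transition points.} arXiv:2312.00965.
\bibitem[Wat44]{watson} G. N. Watson. \emph{A Treatise on the Theory of Bessel Functions.} Second edition. Cambridge University Press (1944).
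\end{thebibliography}
\end{document}
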